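\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Simplex Hilbert transform of every degree]{A logarithmic estimate for the simplex Hilbert transform of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an $\mathrm{L}^2\times\mathrm{L}^\infty\times\cdots\times\mathrm{L}^\infty\times\mathrm{L}^2$ estimate for the simplex Hilbert transform of arbitrary degree. It is uniform in the truncation and loses only a power of the logarithm of a tensor norm of the functions. A logarithmic loss is unavoidable at these exponents. As a consequence, every multilinear Hilbert transform has norm $(\log D)^{O(1)}$ on trigonometric polynomials with $D$ terms, uniformly in the frequencies and the slopes.
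\end{abstract}

\maketitle

\section{Introduction and main results}

Fix an integer $n\geq2$. Let $F_0,\ldots,F_n$ be functions of $x=(x_0,\ldots,x_n)$ such that $F_j$ does not depend on $x_j$. The domain, support and norms of $F_j$ always refer to its $n$ remaining variables. The truncated \emph{simplex Hilbert transform} of degree $n$ is the form
$$ \Lambda_{r,R}:=\int_{r<|x_0+\cdots+x_n|<R}\ \prod_{j=0}^nF_j(x)\,\frac{dx}{x_0+\cdots+x_n}\,. $$
For its dyadic counterpart, let $h_I$ equal $1$ on the left half of an interval $I$ and $-1$ on the right half. For a cube $Q=I_0\times\cdots\times I_n$ and a function $\Phi$ put
$$ \Lambda_Q[\Phi]:=\frac1{|Q|}\int_Q\Phi(x)\prod_{i=0}^nh_{I_i}(x_i)\,dx\,,\qquad
\Lambda_Q:=\Lambda_Q[F_0\cdots F_n]\,,\qquad w(Q):=|I_0|^n. $$
Let $\pi_l$ be the projection that omits $x_l$. A finite collection $\mathcal C$ of dyadic subcubes of $[0,1)^{n+1}$ is \emph{admissible} if it contains the ancestors in $[0,1)^{n+1}$ of all its members and each $\pi_l$ is at most $n$-to-one on $\mathcal C$. The cubes above a given size whose interiors meet a hyperplane $x_0+\cdots+x_n=m$, $m\in\mathbb Z$, form such a collection.

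The \emph{tensor norm} $\|F\|_\otimes$ is the infimum of the numbers $M$ for which
\begin{equation}\label{eqtensor}
F(y_1,\ldots,y_d)=\int_\Omega c(\omega)f_1(\omega,y_1)\cdots f_d(\omega,y_d)\,d\mathbb P(\omega)\,,\qquad |c|\leq M,\ \ |f_i|\leq1,
\end{equation}
with measurable factors on some probability space $(\Omega,\mathbb P)$. Our hypothesis is that, for some $M\geq2$,
\begin{equation}\label{eqhyp}
\|F_0\|_{\mathrm L^2},\|F_n\|_{\mathrm L^2}\leq1\,,\qquad
\max_{0<j<n}\|F_j\|_{\mathrm L^\infty}\leq1\,,\qquad
\max_{0\leq j\leq n}\|F_j\|_\otimes\leq M\,.
\end{equation}
Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $n$.

\begin{theorem}\label{thmmain}
\begin{itemize}
\item[(a)] If functions on $[0,1)^n$ satisfy \eqref{eqhyp}, then every admissible collection obeys
$$ \sum_{Q\in\mathcal C}w(Q)\,|\Lambda_Q|\lesssim(\log M)^{3n+3}. $$
\item[(b)] If functions supported in $[-1,1]^n$ satisfy \eqref{eqhyp}, then
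$$ \sup_{0<r<R}|\Lambda_{r,R}|\lesssim(\log M)^{3n+3}. $$
\item[(c)] For all large $M$ there are functions as in \emph{(b)} with $\sup_{r,R}|\Lambda_{r,R}|\gtrsim\log M$.
\end{itemize}
\end{theorem}

For vectors $\beta_1,\ldots,\beta_n\in\mathbb R^d$ and functions on $\mathbb T^d$, the \emph{$n$-linear Hilbert transform} is
$$ T(f_1,\ldots,f_n)(y):=\lim_{r\to0,\,R\to\infty}\int_{r<|s|<R}\ \prod_{j=1}^nf_j(y-s\beta_j)\,\frac{ds}s\,. $$

\begin{corollary}\label{corwiener}
If $\|f_1\|_{\mathrm L^\infty},\ldots,\|f_{n-1}\|_{\mathrm L^\infty},\|f_n\|_{\mathrm L^2}\leq1$ and $\|\hat f_j\|_{\ell^1}\leq M$ for all $j$, then $\|T(f_1,\ldots,f_n)\|_{\mathrm L^2}\lesssim(\log M)^{3n+3}$. In particular, trigonometric polynomials with at most $D$ terms each satisfy
$$ \|T(f_1,\ldots,f_n)\|_{\mathrm L^2}\lesssim(\log2D)^{3n+3}\,\|f_n\|_{\mathrm L^2}\prod_{j=1}^{n-1}\|f_j\|_{\mathrm L^\infty}\,. $$
The constants do not depend on $d$, on the frequencies, or on $\beta_1,\ldots,\beta_n$.
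\end{corollary}

Section \ref{secentropy} proves an entropy inequality for functions of $n$ variables. Section \ref{secstable} applies it, one factor at a time, to partial products of the $F_j$. Part (a) is deduced in Section \ref{secdyadic}. Part (b) and Corollary \ref{corwiener} follow in Section \ref{seccont}, and part (c) in Section \ref{secexample}.

\medskip
\noindent\textbf{Some remarks.}
Theorem \ref{thmmain} falls short of the conjecture that $\Lambda_{r,R}$ obeys uniform $\mathrm L^p$ estimates for arbitrary functions. A general function on a grid of mesh $r$ can have tensor norm a power of $1/r$, and then the theorem does not improve on the trivial bound. It is an estimate of Brezis--Gallou\"et type \cite{BG}, in which the auxiliary norm measures complexity and requires no smoothness. For instance, a sum $F$ of $D$ products of arbitrary bounded functions of one variable has $\|F\|_\otimes\leq D^n\|F\|_{\mathrm L^\infty}$, as one sees by expanding in Auerbach bases.

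It is elementary that only $M^{O(1)}$ scales matter; see Section \ref{secdyadic}. Estimates that grow as a power of the number of scales therefore lose a power of $M$. The content of the theorem is the exponential improvement to a power of $\log M$, in all degrees. We make no attempt to optimize the exponent $3n+3$.

\medskip
\noindent\textbf{Background.}
Demeter and Thiele \cite{DT} studied two-dimensional analogues of the bilinear Hilbert transform \cite{LT}. Kova\v c \cite{K} settled their remaining case, the twisted paraproduct, by telescoping an energy over dyadic squares. He also showed that the estimates fail at the $\mathrm L^\infty$ endpoints, and singled out the triangular Hilbert transform, which is our case $n=2$, as the next problem. A dyadic model with one structured function was treated in \cite{KTZ}. The triangular transform was recently bounded on $\mathrm L^3$ by OpenAI \cite{O1}, and in the whole open H\"older range by Li, Liu, Wang, and Wu \cite{LLWW}.

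Much less is known for $n\geq3$. After the qualitative results of Tao \cite{T} and Zorin-Kranich \cite{Z}, Durcik, Kova\v c, and Thiele \cite{DKT} obtained growth of order $(\log(R/r))^{1-2^{1-n}}$ for suitable exponents. The trilinear Hilbert transform with slopes $1,2,3$ is bounded by \cite{O2}, which uses the inverse theorem for the Gowers $U^3$ norm.

Our proof has three steps. First, if each $F_j$ changes by at most $\varepsilon$ between the children of a cube, after orthogonal changes of basis in the separate variables, we expect $|\Lambda_Q|\lesssim\varepsilon^2$. Lemma \ref{lemmacube} confirms this, with partial products in place of the individual functions. Second, a matrix entropy controls $\sum\varepsilon^2$ along an honest martingale. Third, the cubes in $\mathcal C$ form a martingale only after one variable is deleted, so we remove one variable at a time, choosing it to be absent from the last factor.

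Several tools are borrowed. Telescoping of energies goes back to \cite{K}, and traces of functions of Gram matrices serve as energies in \cite{O1}. Lemma \ref{lemmaentropy} adapts the average encoding and local transition theorems of quantum communication \cite{KNTZ}, and \eqref{eqpaste} is the cut-and-paste argument of \cite{JRS}. Lemma \ref{lemmafreeze} uses the Rademacher--Menshov decomposition, which also produces the logarithmic losses for nested projections in \cite{O2}. The sampling in Section \ref{secdyadic} is Maurey's, and the averaging over grids follows Petermichl \cite{P}.

\section{Notation and elementary inequalities}\label{secnotation}

In Sections \ref{secnotation}--\ref{secdyadic} the collection $\mathcal C$ is fixed and all Hilbert spaces are real. We split the $F_j$ into real and imaginary parts and enlarge $M$ by a constant factor, so that each has a real representation \eqref{eqtensor}. Averaging over very small dyadic cubes changes no $\Lambda_Q$ and increases no norm, so we may also assume that the $F_j$ are dyadic step functions.

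For Hilbert-valued $F$ we define $\|F\|_\otimes$ by allowing vector-valued $c$ in \eqref{eqtensor}. This norm dominates the supremum norm, is submultiplicative, and does not increase under restriction to a box.

An interval or cube has \emph{generation} $k$ if its side is $2^{-k}$. Write $\mathcal C_k$ for the cubes of generation $k$ in $\mathcal C$, and $\mathcal D_k$ for all dyadic subcubes of $[0,1)^n$ of that generation. Since $w(Q)=|\pi_lQ|$, admissibility gives
\begin{equation}\label{eqcount}
\sum_{Q\in\mathcal C_k}w(Q)\,u(\pi_lQ)\leq n\sum_{P\in\mathcal D_k}|P|\,u(P)\qquad\text{for }u\geq0 .
\end{equation}

A \emph{box} is a product of dyadic intervals, possibly of different lengths. If $B$ is a box, $B[i,J]$ is obtained by replacing its $i$-th side with $J$. For a Hilbert-valued function $G$, let $G_B$ be its restriction to $B$, transferred to the unit cube by an increasing affine map in each variable. Norms without a subscript are $\mathrm L^2$ norms on the unit cube, so $\|G_B\|^2$ is the mean of $|G|^2$ over $B$.

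A \emph{rotation} is an orthogonal transformation $V$ of $\mathrm L^2[0,1)$ with $V\mathbf 1=\mathbf 1$. We write $V^{(i)}$ for its action in the $i$-th variable and define
$$ \delta_i(G;B,J,V):=\big\|V^{(i)}G_B-G_{B[i,J]}\big\|\,. $$

\begin{lemma}\label{lemmabasic}
\begin{itemize}
\item[(i)] If the sides of $B$ other than the $i$-th are cut into equal dyadic pieces, then $\delta_i(G;B,J,V)^2$ is the average of $\delta_i(G;B',J,V)^2$ over the resulting boxes $B'$.
\item[(ii)] If $F$ does not depend on $x_i$ and $|F|\leq1$, then $\delta_i(FG;B,J,V)\leq\delta_i(G;B,J,V)$. Applying a fixed linear map $E$ to the values of $G$ multiplies $\delta_i$ by at most $\|E\|$.
\item[(iii)] For $l\neq i$ and rotations $V,V'$,
\begin{equation}\label{eqpaste}
\begin{split}
\delta_i(G;B[l,J'],J,V)\leq{}&\delta_i(G;B,J,V)\\
&+\delta_l(G;B,J',V')+\delta_l(G;B[i,J],J',V')\,.
\end{split}
\end{equation}
\end{itemize}
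\end{lemma}

\begin{proof}
Parts (i) and (ii) hold because $V^{(i)}$ acts separately for each value of the other variables. For (iii), abbreviate $V=V^{(i)}$ and $V'=V'^{(l)}$. These isometries commute, so
\begin{align*}
VG_{B[l,J']}-G_{B[l,J'][i,J]}={}&V'(VG_B-G_{B[i,J]})+V(G_{B[l,J']}-V'G_B)\\
&+(V'G_{B[i,J]}-G_{B[i,J][l,J']})\,.\qedhere
\end{align*}
\end{proof}

We fix an integer $N\geq2$, to be chosen in Section \ref{secdyadic}, and put $\mathcal L:=\log(NM)$. A \emph{scale sequence} is a sequence of integers $0\leq k_0<\cdots<k_T$ with $T\leq N$. When a cube of generation $k_t$ and a direction $i$ are understood, $\avg_J$ is the average over the dyadic intervals $J$ of generation $k_{t+1}$ in its $i$-th side.

\section{An entropy inequality over dyadic cubes}\label{secentropy}

\begin{lemma}[Entropy inequality]\label{lemmaentropy}
Fix a scale sequence and $M_1\geq1$. For each $P\in\mathcal D_{k_0}\cup\cdots\cup\mathcal D_{k_T}$ let $p_P$ be a Hilbert-valued step function on $P$ with $\|p_P\|_\otimes\leq M_1$. Put
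$$ \Gamma^P:=\bigoplus_{P'\supseteq P}p_{P'}\ \text{ on }P\,,\qquad \mathfrak m:=\sum_P\int_P|p_P|^2 . $$
Then for each direction $i$ there are rotations $V(P,J)$ such that
$$ \sum_{t<T}\sum_{P\in\mathcal D_{k_t}}|P|\avg_J\delta_i\big(\Gamma^P;P,J,V(P,J)\big)^2\lesssim(\mathfrak m+1)\log(NM_1)\,. $$
\end{lemma}

\begin{proof}
Let $K:=e^2(N+1)M_1^2$ and $\phi(\lambda):=\lambda\log(K/\lambda)$. Consider a step function $\Gamma$ on a box $B$, with values in $\mathcal H$ and $|\Gamma|^2\leq(N+1)M_1^2$. All $p_P$ and $\Gamma^P$ obey this bound. Regard $\Gamma_B$ as a function of its $i$-th variable $s\in[0,1)$, with values in $\mathcal E:=\mathrm L^2([0,1)^{n-1};\mathcal H)$, and let $\mu_B\in\mathcal E$ be its mean. The formula
$$ (X_Bu)(s):=\langle\Gamma_B(s)-\mu_B,u\rangle_{\mathcal E} $$
defines a finite rank operator from $\mathcal E$ to the space $\mathrm L^2_0$ of functions of mean zero. Set
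$$ S(\Gamma,B):=\tr\phi(X_B^*X_B)=\tr\phi(X_BX_B^*)\,. $$
The eigenvalues involved are at most $K/e^2$. On this range $\phi\geq0$ and $\phi'\geq1$. We need four properties of $S$.

\smallskip
\emph{Concavity.} If the sides of $B$ other than the $i$-th are cut into equal pieces, then $X_BX_B^*$ is the average of the operators $X_{B'}X_{B'}^*$. The trace of a concave function is concave, so
\begin{equation}\label{eqconcave}
S(\Gamma,B)\geq\avg_{B'}S(\Gamma,B')\,.
\end{equation}

\emph{Subadditivity.} Under a direct sum of functions the operators $X_BX_B^*$ add. Operator monotonicity of the logarithm gives $\tr\sigma\log\sigma\leq\tr\sigma\log(\sigma+\tau)$ for positive semidefinite $\sigma,\tau$. Hence
\begin{equation}\label{eqsubadd}
S(\Gamma\oplus\Gamma',B)\leq S(\Gamma,B)+S(\Gamma',B)\,.
\end{equation}

\emph{Size.} For $\Gamma=p_P$ and $B=P$, representation \eqref{eqtensor} shows that the trace norm of $X_P$ is at most $M_1$. Let $\lambda_\nu$ be the nonzero eigenvalues of $X_P^*X_P$. Their sum $a$ is at most the mean of $|p_P|^2$. If $a>0$, Jensen's inequality gives
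$$ \sum_\nu\lambda_\nu\log\frac1{\lambda_\nu}\leq2a\log\frac{\sum_\nu\lambda_\nu^{1/2}}a\leq2a\log\frac{M_1}a\leq2a\log\big((N+1)M_1\big)+\frac2{N+1}\,. $$
Therefore
\begin{equation}\label{eqsize}
|P|\,S(p_P,P)\leq3\log K\int_P|p_P|^2+\frac{2|P|}{N+1}\,.
\end{equation}

\emph{Gain.} Cut the $i$-th side of $P$ into equal intervals $J$. Write $X_J,\mu_J$ for the objects attached to $P[i,J]$, and put $\tau:=X_P^*X_P$ and $\sigma_J:=X_J^*X_J$. These are covariance operators, so
\begin{equation}\label{eqvariance}
\tau=\avg_J\sigma_J+\avg_J(\mu_J-\mu_P)\otimes(\mu_J-\mu_P)\,.
\end{equation}
In particular, the range of $\tau$ contains the ranges of all the operators on the right. We work on this finite-dimensional space. For $a\geq0$ and $b>0$,
$$ \phi(b)-\phi(a)-\phi'(b)(b-a)=a\log\frac ab-a+b\geq(\sqrt a-\sqrt b)^2 . $$
Apply this to each pair of eigenvalues of $\sigma_J$ and $\tau$, multiply by the squared inner product of the corresponding eigenvectors, and sum. The result is
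$$ \tr\phi(\tau)-\tr\phi(\sigma_J)\geq\tr\phi'(\tau)(\tau-\sigma_J)+\|\tau^{1/2}-\sigma_J^{1/2}\|_{\mathrm{HS}}^2\,. $$
Average in $J$, and use \eqref{eqvariance} and $\phi'(\tau)\geq1$, to get
$$ S(\Gamma,P)-\avg_JS(\Gamma,P[i,J])\geq\avg_J\Big(\|\mu_J-\mu_P\|^2+\|\tau^{1/2}-\sigma_J^{1/2}\|_{\mathrm{HS}}^2\Big). $$
By polar decomposition, $X_P=U\tau^{1/2}$ and $X_J=U_J\sigma_J^{1/2}$, where $U$ and $U_J$ are isometries from the range of $\tau$ into $\mathrm L^2_0$. Choose a rotation $V_J$ with $V_JU=U_J$. Separating the mean in $s$ from the part of mean zero, we see that the last parenthesis equals $\delta_i(\Gamma;P,J,V_J)^2$. Thus
\begin{equation}\label{eqgain}
\avg_J\delta_i(\Gamma;P,J,V_J)^2\leq S(\Gamma,P)-\avg_JS(\Gamma,P[i,J])\,.
\end{equation}

Now take $P\in\mathcal D_{k_t}$ and $\Gamma=\Gamma^P$, and let $P'$ run over the subcubes of $P$ in $\mathcal D_{k_{t+1}}$. Since $\Gamma^{P'}=\Gamma^P\oplus p_{P'}$ on $P'$, inequalities \eqref{eqconcave} and \eqref{eqsubadd} bound the right side of \eqref{eqgain} by
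$$ S(\Gamma^P,P)-\avg_{P'}S(\Gamma^{P'},P')+\avg_{P'}S(p_{P'},P')\,. $$
Multiply by $|P|$ and sum over $P$ and $t<T$. The first two terms telescope, and the contribution of the last generation is nonpositive. What remains is at most $\sum_P|P|S(p_P,P)$, which is at most $3\mathfrak m\log K+2$ by \eqref{eqsize}.
\end{proof}

\section{Stability of partial products}\label{secstable}

By \emph{partial products} we mean the $2n$ functions
$$ G_m:=F_0\cdots F_{m-1}\,,\qquad H_m:=F_m\cdots F_n\,,\qquad 1\leq m\leq n\,. $$
Each has tensor norm at most $M^n$ and is dominated by $|F_0|$ or by $|F_n|$. Hence, by \eqref{eqcount}, each partial product $G$ satisfies
\begin{equation}\label{eqroot}
\sum_{Q\in\mathcal C_k}w(Q)\|G_Q\|^2\leq n\qquad\text{for every }k .
\end{equation}

Given a scale sequence, a \emph{pair} $(Q,Q')$ consists of $Q=\prod I_i\in\mathcal C_{k_t}$ and a subcube $Q'=\prod I_i'\in\mathcal C_{k_{t+1}}$, for some $t<T$. For $S\subseteq\{0,\ldots,n\}$, let $Q^S$ be the box with sides $I_i'$ for $i\in S$ and $I_i$ for $i\notin S$. We call $G$ \emph{$A$-stable in direction $i$} if for every scale sequence there are rotations $V(Q,J)$ such that
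\begin{equation}\label{eqstable}
\sum_{(Q,Q')}w(Q')\sum_{S\not\ni i}\delta_i\big(G;Q^S,I_i',V(Q,I_i')\big)^2\leq A\,.
\end{equation}
It is important that the rotation depends on $Q'$ only through $I_i'$, and not on $S$.

The next lemma uses stability in one direction to remove that variable, which puts us in the setting of Lemma \ref{lemmaentropy}.

\begin{lemma}[Removing a variable]\label{lemmafreeze}
Let $A\geq1$, and let $G$ be a vector of at most $2n$ partial products, each $A$-stable in direction $l$. Then for every $i\neq l$ and every scale sequence there are rotations $V(Q,J)$ such that
\begin{equation}\label{eqoneside}
\sum_{t<T}\sum_{Q\in\mathcal C_{k_t}}w(Q)\avg_J\delta_i\big(G;Q,J,V(Q,J)\big)^2\lesssim\mathcal L^3A\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $\pi=\pi_l$, and let $G$ take values in $\mathbb R^q$. For $Q\in\mathcal C_{k_t}$ and $z\in\pi Q$, let $g^Q(z)\in\mathrm L^2([0,1);\mathbb R^q)$ be the function $x_l\mapsto G(x_l,z)$ on the $l$-th side of $Q$, rescaled to $[0,1)$. Then $g^Q$ is a Hilbert-valued step function on $\pi Q$ with $\|g^Q\|_\otimes\leq2nM^n$, and
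\begin{equation}\label{eqsame}
\delta_i(G;Q,J,V)=\delta_i(g^Q;\pi Q,J,V)\,.
\end{equation}

For $1\leq t\leq T$ let $2^a$ be the largest power of two dividing $t$, and put $t^*:=t-2^a$. Then $k_{t^*}$ and $k_t$ are consecutive terms of the scale sequence $(k_0,k_{2^a},k_{2\cdot2^a},\ldots)$. For $Q\in\mathcal C_{k_t}$ let $Q^*\in\mathcal C_{k_{t^*}}$ be its ancestor. Stability along this subsequence assigns to the pair $(Q^*,Q)$ one rotation for each component of $G$. Let $U_Q$ be their direct sum, and define on $\pi Q$
$$ p_Q:=g^Q-U_Q\,g^{Q^*}\ \text{ if }t\geq1\,,\qquad p_Q:=g^Q\ \text{ if }t=0\,. $$
For $t\geq1$, the mean of $|p_Q|^2$ over $\pi Q$ is the sum, over the components of $G$, of the terms with $S=\{0,\ldots,n\}\setminus\{l\}$ that the pair $(Q^*,Q)$ contributes to \eqref{eqstable} in direction $l$, without the weight. There are $O(\mathcal L)$ values of $a$. Using \eqref{eqroot} for $t=0$, we conclude that
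$$ \sum_{t\leq T}\sum_{Q\in\mathcal C_{k_t}}\int_{\pi Q}|p_Q|^2\lesssim\mathcal LA\,. $$

Apply Lemma \ref{lemmaentropy} to $p_P:=\bigoplus_{\pi Q=P}p_Q$, an empty sum being zero. By admissibility we may take $M_1=4n^2M^n$, and we have just shown that $\mathfrak m\lesssim\mathcal LA$. The sum in that lemma is therefore $O(\mathcal L^2A)$.

Iterating the definition of $p_Q$ gives, on $\pi Q$,
$$ g^Q=p_Q+U_Q\,p_{Q^*}+U_QU_{Q^*}\,p_{Q^{**}}+\cdots\,. $$
Each step deletes one binary digit of $t$, so there are $O(\mathcal L)$ terms. They involve distinct components of $\Gamma^{\pi Q}$. Thus $g^Q=E_Q\Gamma^{\pi Q}$ for a linear map $E_Q$ that does not depend on $z$ and satisfies $\|E_Q\|^2\lesssim\mathcal L$. Take $V(Q,J):=V(\pi Q,J)$ from Lemma \ref{lemmaentropy}. Then \eqref{eqoneside} follows from \eqref{eqsame}, Lemma \ref{lemmabasic}(ii), and \eqref{eqcount}.
\end{proof}

\begin{proposition}\label{propstable}
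A partial product with $m$ factors is $O(\mathcal L^{3m})$-stable in every direction.
\end{proposition}

\begin{proof}
We use induction on $m$. First we find one direction $l$ in which the partial product $G$ is $A$-stable with $1\leq A\lesssim\mathcal L^{3m-3}$. If $m=1$, then $G=F_l$ with $l\in\{0,n\}$, and the identity rotation makes every term of \eqref{eqstable} in direction $l$ vanish. If $m\geq2$, then $G=F_lG'$, where $0<l<n$ and $G'$ is a partial product with $m-1$ factors. Since $F_l$ is bounded by $1$ and does not depend on $x_l$, Lemma \ref{lemmabasic}(ii) shows that $G$ inherits the stability of $G'$ in direction $l$.

Now let $i\neq l$. Fix a scale sequence and take the rotations $V(Q,J)$ from Lemma \ref{lemmafreeze}. We estimate \eqref{eqstable} for each $S\not\ni i$.

Suppose that $l\notin S$. For fixed $Q$ the summand depends only on $\pi_lQ'$, and each subcube of $\pi_lQ$ arises from at most $n$ cubes $Q'$. Extending the sum to all subcubes of $\pi_lQ$ of the next generation and using Lemma \ref{lemmabasic}(i), we get
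$$ \sum_{Q'}w(Q')\,\delta_i\big(G;Q^S,I_i',V(Q,I_i')\big)^2\leq n\,w(Q)\avg_J\delta_i\big(G;Q,J,V(Q,J)\big)^2 . $$
By \eqref{eqoneside}, the total contribution of such $S$ is $O(\mathcal L^3A)$.

Suppose that $l\in S$, and let $S_0:=S\setminus\{l\}$. Apply \eqref{eqpaste} with $B=Q^{S_0}$, $J=I_i'$, $J'=I_l'$, and with $V'$ given by stability in direction $l$. The first term on the right is covered by the previous case. The other two occur in \eqref{eqstable} for direction $l$, with the sets $S_0$ and $S_0\cup\{i\}$. So the contribution is again $O(\mathcal L^3A)=O(\mathcal L^{3m})$.
\end{proof}

\section{Proof of the dyadic estimate}\label{secdyadic}

The following lemma is where all $n+1$ cancellations are used. They make the bound quadratic in the errors.

\begin{lemma}[Single cube estimate]\label{lemmacube}
Let $G$ be the vector of all $2n$ partial products. Let $Q=\prod I_i$ be a dyadic cube, and let $I_i^+$ and $I_i^-$ be the left and right halves of $I_i$. For any rotations $V_i^\pm$,
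$$ |\Lambda_Q|\lesssim\varepsilon^2\,,\qquad\text{where }\ \varepsilon^2:=\sum_{i=0}^n\sum_\pm\delta_i(G;Q,I_i^\pm,V_i^\pm)^2 . $$
\end{lemma}

\begin{proof}
For $\omega\in\{\pm1\}^{n+1}$ let $Q^\omega:=\prod I_i^{\omega_i}$. Let $W^\omega$ be the isometry that acts as $(V_i^{\omega_i})^{-1}$ in the $i$-th variable, for every $i$. Put
$$ a_m^\omega:=W^\omega(G_m)_{Q^\omega}\,,\qquad b_m^\omega:=W^\omega(H_m)_{Q^\omega}\,,\qquad 1\leq m\leq n\,. $$
If $\Phi^\omega$ is the mean of $F_0\cdots F_n$ over $Q^\omega$, then
\begin{equation}\label{eqsigns}
\Phi^\omega=\langle a_m^\omega,b_m^\omega\rangle\ \text{ for every }m\,,\qquad \Lambda_Q=\avg_\omega\,\omega_0\cdots\omega_n\,\Phi^\omega .
\end{equation}
For $0<m<n$, let $E_m^\omega$ be multiplication by $(F_m)_{Q^\omega}$, conjugated by $W^\omega$. It is a self-adjoint contraction, and
$$ a_{m+1}^\omega=E_m^\omega a_m^\omega\,,\qquad b_m^\omega=E_m^\omega b_{m+1}^\omega\,. $$
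Multiplication by a function independent of $x_m$ commutes with rotations in $x_m$, so $E_m^\omega$ does not depend on $\omega_m$. Rotations fix constants, so $a_1^\omega$ does not depend on $\omega_0$, and $b_n^\omega$ does not depend on $\omega_n$.

Suppose that $\omega$ and $\omega'$ differ only in the $i$-th coordinate, and let $B:=Q^\omega\cup Q^{\omega'}$. The triangle inequality and Lemma \ref{lemmabasic}(i) give
$$ \|W^\omega G_{Q^\omega}-W^{\omega'}G_{Q^{\omega'}}\|\leq\sum_\pm\delta_i(G;B,I_i^\pm,V_i^\pm)\lesssim\varepsilon\,. $$
Let $a_m,b_m$ be the values of $a_m^\omega,b_m^\omega$ at $\omega=(1,\ldots,1)$. It follows that $u_m^\omega:=a_m^\omega-a_m$ and $v_m^\omega:=b_m^\omega-b_m$ have norm $O(\varepsilon)$ for all $\omega$.

Expanding the inner products, we find
\begin{align*}
\langle u_m^\omega,v_m^\omega\rangle&=\Phi^\omega-\langle a_m,b_m^\omega\rangle-\langle a_m^\omega,b_m\rangle+\langle a_m,b_m\rangle\,,\\
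\langle u_m^\omega,E_m^\omega v_{m+1}^\omega\rangle&=\Phi^\omega-\langle a_m,b_m^\omega\rangle-\langle a_{m+1}^\omega,b_{m+1}\rangle+\langle a_m,E_m^\omega b_{m+1}\rangle\,.
\end{align*}
Sum the first identity over $1\leq m\leq n$ and subtract the sum of the second over $1\leq m<n$. The mixed terms telescope and leave
\begin{align*}
\Phi^\omega={}&\langle a_1^\omega,b_1\rangle+\sum_{m=1}^{n-1}\langle a_m,E_m^\omega b_{m+1}\rangle+\langle a_n,b_n^\omega\rangle-\sum_{m=1}^n\langle a_m,b_m\rangle\\
&+\sum_{m=1}^n\langle u_m^\omega,v_m^\omega\rangle-\sum_{m=1}^{n-1}\langle u_m^\omega,E_m^\omega v_{m+1}^\omega\rangle\,.
\end{align*}
Every term in the first line is independent of at least one of the signs, so it contributes nothing to the average in \eqref{eqsigns}. The second line is $O(\varepsilon^2)$.
\end{proof}

\begin{proposition}\label{propscales}
If $\mathcal K$ is a set of at most $N/2$ generations, then
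$$ \sum_{k\in\mathcal K}\sum_{Q\in\mathcal C_k}w(Q)|\Lambda_Q|\lesssim\mathcal L^{3n+3}. $$
\end{proposition}

\begin{proof}
Arrange $\mathcal K\cup(\mathcal K+1)$ into a scale sequence. A partial product has at most $n$ factors, so by Proposition \ref{propstable} it is $O(\mathcal L^{3n})$-stable in every direction. For each $i$, choose any $l\neq i$ and apply Lemma \ref{lemmafreeze} to the vector of all partial products. If $k_t\in\mathcal K$, then $k_{t+1}=k_t+1$, so the intervals $J$ in \eqref{eqoneside} are the two halves of $I_i$. Lemma \ref{lemmacube} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}\emph{(a)}]
It remains to discard all but $M^{O(1)}$ generations. Write $f[I]:=|I|^{-1}\int_Ifh_I$, and let $\Delta_kf:=\sum_{|I|=2^{-k}}f[I]h_I$ be the martingale differences. An \emph{elementary tensor} is a product $\Psi=\prod_if_i(x_i)$ with $|f_i|\leq1$. We use two bounds for such a product.

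First, $\Lambda_Q[\Psi]=\prod_if_i[I_i]$. Apply the Cauchy--Schwarz inequality to the factors $f_0[I_0]$ and $f_1[I_1]f_2[I_2]$, and use \eqref{eqcount} with $l=1$ and $l=0$ respectively. This gives
\begin{equation}\label{eqthree}
\sum_{Q\in\mathcal C_k}w(Q)\,|\Lambda_Q[\Psi]|\leq n\,\|\Delta_kf_0\|\,\|\Delta_kf_1\|\,\|\Delta_kf_2\|\,.
\end{equation}
Second, let $E$ be independent of $x_j$. Then $\Lambda_Q[E\Psi]$ is $f_j[I_j]$ times a Haar coefficient of $E\prod_{i\neq j}f_i$ on $\pi_jQ$. The Cauchy--Schwarz inequality, \eqref{eqcount}, and Bessel's inequality give
\begin{equation}\label{eqtwo}
\sum_{Q\in\mathcal C}w(Q)\,|\Lambda_Q[E\Psi]|\leq n\,\|E\|\,.
\end{equation}

Let $K:=\lceil M^{2n+2}\rceil$. The average of $K$ independent samples of the integrand in \eqref{eqtensor} has mean square distance at most $M^2/K$ from $F_j$. So there is a linear combination $\widetilde F_j$ of $K$ elementary tensors independent of $x_j$, with coefficients of total absolute value at most $M$, such that $\|F_j-\widetilde F_j\|\leq M^{-n}$. Put $\widetilde\Phi:=\widetilde F_0\cdots\widetilde F_n$. Replace one function at a time, expand the other $n$ functions into elementary tensors, and apply \eqref{eqtwo}. We obtain
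$$ \sum_{Q\in\mathcal C}w(Q)\,\big|\Lambda_Q-\Lambda_Q[\widetilde\Phi]\big|\leq n(n+1)\,. $$

The function $\widetilde\Phi$ is a combination of $K^{n+1}$ elementary tensors, with coefficients of total absolute value at most $M^{n+1}$. Let $\mathcal K$ be the set of $k$ such that $\|\Delta_kf_0\|>M^{-n-1}$ for at least one of these tensors. Then $|\mathcal K|\leq K^{n+1}M^{2n+2}$. Since $\sum_k\|\Delta_kf_1\|\,\|\Delta_kf_2\|\leq1$, inequality \eqref{eqthree} yields
$$ \sum_{k\notin\mathcal K}\sum_{Q\in\mathcal C_k}w(Q)\,|\Lambda_Q[\widetilde\Phi]|\leq n\,. $$
Hence the generations outside $\mathcal K$ contribute $O(1)$ to the original sum. For the others we apply Proposition \ref{propscales} to the original functions, with $N:=2|\mathcal K|+2$. Then $\mathcal L\lesssim\log M$.
\end{proof}

\section{Passage to the continuous case}\label{seccont}

\begin{proof}[Proof of Theorem \ref{thmmain}\emph{(b)}]
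Write $s=x_0+\cdots+x_n$ and $\Phi=F_0\cdots F_n$. For any integrable kernel $\kappa$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqtrivial}
\int|\Phi(x)\,\kappa(s)|\,dx\leq\|\kappa\|_{\mathrm L^1}\|F_0\|_{\mathrm L^2}\|F_n\|_{\mathrm L^2}\leq\|\kappa\|_{\mathrm L^1}\,.
\end{equation}
As $|s|\leq n+1$ on the support of $\Phi$, we may assume that $R\leq1$.

Fix $\lambda\in[1,2)$. Choose $\xi_1,\ldots,\xi_n$ independently and uniformly in $[0,\lambda)$, and put $\xi_0:=-\xi_1-\cdots-\xi_n$. For $\ell=2^{-k}\lambda$, $k\geq0$, consider the cubes $\prod[a_i,a_i+\ell)$ with $a\in\xi+\ell\mathbb Z^{n+1}$. They form a dyadic system, and $O(1)$ of its top cubes meet $[-1,1]^{n+1}$. Within each top cube, those with $\ell\geq r$ and $\sum a_i\in\{-\ell,\ldots,-n\ell\}$ are exactly the cubes of side at least $r$ whose interiors meet $s=0$. After rescaling they form an admissible collection.

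Let $\mathcal Q_\ell$ consist of the cubes of side $\ell$ with $\sum a_i=-\ell$. By part (a),
$$ \sum_{k:\ r<2^{-k}\lambda<R}\ \sum_{Q\in\mathcal Q_{2^{-k}\lambda}}w(Q)|\Lambda_Q|\lesssim(\log M)^{3n+3}. $$
Let $h:=h_{[0,1)}$, extended by zero, and $\psi(u):=h^{*(n+1)}(u+1)$, where the exponent denotes a convolution power. Averaging in $\xi$ turns the sum over $a_1,\ldots,a_n$ into an integral, so that
$$ \mathbb E_\xi\sum_{Q\in\mathcal Q_\ell}w(Q)\Lambda_Q=\int\Phi(x)\,\frac1\ell\,\psi\Big(\frac s\ell\Big)\,dx\,. $$
Now integrate against $d\lambda/\lambda$, and put $\Theta(u):=\int_0^u\psi$. We conclude that the integral of $\Phi$ against the kernel
\begin{equation}\label{eqkernel}
\int_r^R\psi\Big(\frac s\ell\Big)\frac{d\ell}{\ell^2}=\frac{\Theta(s/r)-\Theta(s/R)}s
\end{equation}
is $O((\log M)^{3n+3})$.

The function $\psi$ is bounded, supported in $[-1,n]$, and has integral zero. So for $|u|\geq n$ we have $\Theta(u)=c:=-\int_0^1h^{*(n+1)}$. On $[0,1]$,
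$$ n!\,h^{*(n+1)}(u)=u^n-2(n+1)\big(u-\tfrac12\big)_+^n\,, $$
whence $c=-\big(1-(n+1)2^{-n}\big)/(n+1)!$. This is nonzero for $n\geq2$. Write $\Theta(u)=c\mathbf 1_{|u|>1}+u\theta(u)$, with $\theta$ bounded and compactly supported. Then \eqref{eqkernel} equals, almost everywhere,
$$ \frac cs\,\mathbf 1_{r<|s|<R}+\frac1r\,\theta\Big(\frac sr\Big)-\frac1R\,\theta\Big(\frac sR\Big). $$
The last two terms are handled by \eqref{eqtrivial}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corwiener}]
Let $T_{r,R}$ be the truncated integral in the definition of $T$. The Fourier transforms of the kernels $\mathbf 1_{r<|s|<R}/s$ are uniformly bounded and converge pointwise. Hence $\|\widehat{T_{r,R}}\|_{\ell^1}\lesssim M^n$, and $T_{r,R}\to T$ uniformly. It suffices to bound $\|T_{r,R}\|_{\mathrm L^2}$, and we may assume that this norm is at least $1$. Put $f_0:=\overline{T_{r,R}}/\|T_{r,R}\|_{\mathrm L^2}$ and $\beta_0:=0$.

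For $y\in\mathbb T^d$ and $\rho>0$, define on $[-1,1]^n$
$$ F_j^y(x):=f_j\Big(y+\rho\sum_{i=0}^n(\beta_i-\beta_j)x_i\Big), $$
and extend by zero. This function does not depend on $x_j$, and its Fourier series shows that $\|F_j^y\|_\otimes\lesssim M^n$. Divide $F_0^y$ and $F_n^y$ by one plus their $\mathrm L^2$ norms and apply part (b):
$$ |\Lambda_{r/\rho,R/\rho}(F_0^y,\ldots,F_n^y)|\lesssim(\log M)^{3n+3}\big(1+\|F_0^y\|_{\mathrm L^2}\big)\big(1+\|F_n^y\|_{\mathrm L^2}\big). $$
We have $\int\|F_j^y\|_{\mathrm L^2}^2\,dy\leq2^n$ for $j=0,n$. So the integral in $y$ of the right side is $O((\log M)^{3n+3})$. With $\gamma:=\mathbf 1_{[-1,1]}^{*(n+1)}$, the integral in $y$ of the form on the left is
$$ \int_{r<|s|<R}\gamma(s/\rho)\int_{\mathbb T^d}\prod_{j=0}^nf_j(y-s\beta_j)\,dy\,\frac{ds}s\,. $$
As $\rho\to\infty$ this tends to $\gamma(0)\|T_{r,R}\|_{\mathrm L^2}$, and $\gamma(0)>0$. The last assertion of the corollary follows because $\|\hat f\|_{\ell^1}\leq D^{1/2}\|f\|_{\mathrm L^2}$ when $f$ has $D$ terms.
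\end{proof}

\section{Necessity of a logarithmic loss}\label{secexample}

We prove Theorem \ref{thmmain}(c). Let $\eta>0$ be small. Let $\varphi$ be the odd continuous function that equals $1$ on $[\eta,n]$, vanishes beyond $n+1$, and is linear on $[0,\eta]$ and on $[n,n+1]$. Then
$$ \|\hat\varphi\|_{\mathrm L^1}\lesssim\|\varphi\|_{\mathrm L^2}+\|\varphi'\|_{\mathrm L^2}\lesssim\eta^{-1/2}. $$
On $[-1,1]^n$ take
$$ F_0=F_n=(2^{n-1}\eta)^{-1/2}\,\mathbf 1_{[0,\eta]}(x_1)\,,\qquad F_1=\varphi\Big(\sum_{i\neq1}x_i\Big), $$
and let the remaining functions equal $1$. Hypothesis \eqref{eqhyp} holds with $M=C\eta^{-1/2}$ for a suitable constant $C$. With $\gamma:=\mathbf 1_{[-1,1]}^{*n}$,
$$ \Lambda_{\eta,1}=\frac{2^{1-n}}\eta\int_0^\eta\int_{\eta<|u+x_1|<1}\frac{\varphi(u)\gamma(u)}{u+x_1}\,du\,dx_1\,. $$
The region $|u|\leq\eta$ contributes $O(1)$. Elsewhere the integrand is nonnegative, and it is $\gtrsim1/u$ for $\eta<u<1/2$. Thus $\Lambda_{\eta,1}\gtrsim\log(1/\eta)\gtrsim\log M$ for small $\eta$.

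\section{Concluding remarks}

The tensor norm is used twice: to bound the entropy in \eqref{eqsize}, and to reduce the number of scales. The first use is the real obstacle to treating general functions. Multiplying $F_i$ by a unimodular function that depends on neither $x_i$ nor $x_j$, and $F_j$ by its conjugate, leaves the form unchanged. For $n\geq3$ it can make the entropy of the partial products arbitrarily large. One may of course undo such a change before applying Theorem \ref{thmmain}, but we do not know how to treat general superpositions of these factors.

A proof of the full conjecture must also use that the functions are scalar, which the identity behind Lemma \ref{lemmacube} does not. To see this, cut $[-1,1]$ into intervals of length $\eta$, and let $c(t)$ be the center of the interval containing $t$. Let $(e_c)$ be orthonormal vectors indexed by the centers. On $[-1,1]^n$ take $F_0=e_{c(x_1)}^{\mathsf T}$ and $F_n=e_{c(x_1)}$. Let $F_1$ be the diagonal matrix with entries $\operatorname{sgn}(c+\sum_{i\neq1}x_i)$, and let the other functions be identity matrices. All these functions have operator norm at most $1$. Their ordered product equals $\operatorname{sgn}(x_0+\cdots+x_n)$ whenever that sum exceeds $\eta$ in absolute value, so $\Lambda_{\eta,1}\gtrsim\log(1/\eta)$. For matrix-valued functions, therefore, no uniform estimate holds at any exponents.

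\end{document}
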